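# Ideals of Kleinian deformations at all parameters: classification, infinite transitivity and rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eshmatov constructed an explicit equivariant bijection between quiver varieties and ideal classes of a deformed Kleinian singularity, for a cyclic group and a generic parameter. We remove both hypotheses. We then study the symmetries of this classification at every noncommutative parameter. For cyclic groups, the automorphism group acts infinitely transitively on each positive-dimensional family of reflexive ideals. For noncyclic groups, the whole Picard group is finite. We also classify these algebras up to Morita equivalence.

## 1. Introduction

### 1.1. Setting

Let $L=\mathbb Cx\oplus\mathbb Cy$, and let $\Gamma\subset SL(L)$ be a nontrivial finite group. Put $T=\mathbb C\langle x,y\rangle$, $S=\mathbb C[x,y]$, $R=T\rtimes\Gamma$ and $\omega=xy-yx$. For $\tau\in Z(\mathbb C\Gamma)$ put
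$$r=\omega-\tau,\qquad B=R/RrR,\qquad O=eBe,\qquad e=|\Gamma|^{-1}\textstyle\sum_g g.$$
Let $c$ be the coefficient of the identity in $\tau$. The algebra $O$ is noncommutative exactly when $c\ne0$ [CBH]. Let $G$ be the group of automorphisms of $R$ fixing $\omega$ and each element of $\Gamma$. It acts on modules by twisting.

We use left modules. Right modules reduce to left modules, with a change of $\tau$, through the anti-automorphism fixing $x,y$ and inverting group elements. All isomorphisms and equivalences are $\mathbb C$-linear.

On $K=K_0(\mathbb C\Gamma)$ put
$$\langle U,U'\rangle=\dim\operatorname{Hom}_\Gamma(U,U'),\qquad (U,U')=\langle(2-L)U,U'\rangle,\qquad \lambda(U)=\operatorname{tr}_U\tau.$$
With the form $(\,,)$, the group $K$ is an affine root lattice. Its simple roots are the irreducible modules, and its radical is generated by $\delta=[\mathbb C\Gamma]$. The parameter is *generic* if $\lambda$ vanishes on no root.

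A *datum* $p=(V,W,i,j)$ consists of a finite-dimensional $R$-module $V$, a one-dimensional $\Gamma$-module $W$, and $\Gamma$-maps $i:W\to V$ and $j:V\to W$ with
$$[X,Y]-\tau=ij.\tag{1}$$
Here $X,Y$ are the actions of $x,y$. The datum is *stable* if $iW$ generates $V$. Let $V^\circ$ be the largest $R$-submodule of $\ker j$. For fixed $\Gamma$-modules $V,W$, the isomorphism classes of stable data form Nakajima's quiver variety $\mathfrak M(V,W)$. It has open subsets
$$\mathfrak M^{\rm reg}(V,W)\subset\mathfrak M^e(V,W)\subset\mathfrak M(V,W).$$
The first is defined by $V^\circ=0$, and we call its points *regular*. The second is defined by requiring that $V^\circ$ have no nonzero submodule killed by $e$. For generic $\tau$ all three coincide, since $B$ then has no nonzero finite-dimensional modules. Put
$$n(V,W)=\langle W,V\rangle-\tfrac12(V,V).$$
Adding $\mathbb C\Gamma$ to $V$ increases $n$ by one.

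We use the construction of Berest–Chalykh [BC] and Eshmatov [E]. For a stable datum $p$, let $F=R\otimes_\Gamma W$, let $\pi:F\to V$ be the surjection extending $i$, and set
$$N(p)=F\Big/\sum_{f\in F}R\,(rf-j\pi f),\qquad M(p)=\ker\big(N(p)\to V\big).\tag{2}$$
The element $r$ acts on $N(p)$ as $j\pi$, so $M(p)$ is a $B$-module. Let $\mathcal R$ be the set of isomorphism classes of nonzero submodules of $Be$.

### 1.2. Previous results

- **Classification.** Berest and Wilson [BW] treated the Weyl algebra. Baranovsky, Ginzburg and Kuznetsov [BGK] classified rank one projective modules for any $\Gamma$ and generic $\tau$. For every $\tau$ they identified $\mathfrak M(V,W)$ with a set of framed sheaves on a noncommutative plane, but passed to affine modules only generically. Eshmatov [E] obtained the explicit $G$-equivariant bijection for cyclic $\Gamma$ and generic $\tau$. It was made functorial in [BCE].
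- **Orbits.** Eshmatov conjectured that his quiver varieties are $G$-orbits. Chen, A. Eshmatov, F. Eshmatov and Tikaradze [CEET] proved this, again for cyclic $\Gamma$ and generic $\tau$. For the trivial group, double transitivity is in [BEE] and infinite transitivity is due to Kuyumzhiyan [Ku].
- **Equivalences.** Hodges [H] posed the Morita problem in type A. Tikaradze [Ti] solved it for cyclic $\Gamma$ and generic $\tau$, and for any $\Gamma$ at very generic parameters. Isomorphisms in type D were determined by Levy [Le]. Castellan [Ca] states the expectation that all isomorphisms in type E are filtered.

### 1.3. New results

**Theorem A.** *Let $\Gamma$ and $\tau$ be arbitrary.*

1. *The map $p\mapsto M(p)$ is a $G$-equivariant bijection $\bigsqcup_{V,W}\mathfrak M(V,W)\to\mathcal R$. The class of $M(p)$ in $K_0(B)=K$ is $W+(L-2)V$.*
2. *The module $M(p)$ is projective if and only if $p$ is regular.*
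3. *The map $p\mapsto eM(p)$ is a $G$-equivariant bijection from $\bigsqcup_{V,W}\mathfrak M^e(V,W)$ onto the isomorphism classes of nonzero left ideals of $O$.*
4. *For $p\in\mathfrak M^e(V,W)$, the ideal $eM(p)$ is reflexive if and only if $p$ is regular. It is projective if and only if, in addition, $\langle W,E\rangle=(V,E)$ for every simple $B$-module $E$ with $eE=0$.*

For $\Gamma$ cyclic of order $m$, choose $x,y$ to be eigenvectors. Let $G_0\subset G$ be generated by
$$(x,y)\mapsto(x,y+q(x)),\qquad (x,y)\mapsto(x+q(y),y),\qquad q\in z^{m-1}\mathbb C[z^m].$$
Write $\operatorname{Conf}_k$ for the space of ordered $k$-tuples of distinct points.

**Theorem B.** *Let $\Gamma$ be cyclic and $c\neq0$. Then $G_0$ acts transitively on each nonempty $\mathfrak M^{\rm reg}(V,W)$.*

*Moreover, let $\mathfrak N_1,\dots,\mathfrak N_l$ be such varieties of positive dimension, no two of which are $G_0$-equivariantly isomorphic. (Distinct dimensions suffice.) Then $G_0$ acts transitively on $\prod_t\operatorname{Conf}_k(\mathfrak N_t)$ for every $k$.*

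The hypothesis on the $\mathfrak N_t$ is necessary, since the graph of an equivariant isomorphism is invariant. For noncyclic groups, no group of autoequivalences can be transitive on a positive-dimensional family:

**Theorem C.** *Let $\Gamma,\Gamma'$ be noncyclic and $c,c'\ne0$. For regular data $p,p'$, every isomorphism $\operatorname{End}_BM(p)\cong\operatorname{End}_{B'}M(p')$ preserves the natural filtrations and forces $n(V,W)=n(V',W')$. In particular, every isomorphism $O\cong O'$ is filtered. The groups $\operatorname{Aut}(O)$ and $\operatorname{Pic}(O)$ are finite.*

If $c\ne0$, rescaling $x,y$ normalizes $\lambda(\delta)=1$. The roots killed by $\lambda$ form a finite root system. Let $\Sigma_\lambda$ be its base consisting of positive roots. Let $\Sigma^0_\lambda\subset\Sigma_\lambda$ consist of those not involving the trivial representation.

**Theorem D.** *Let $(\Gamma,\tau)$ and $(\Gamma',\tau')$ satisfy $\lambda(\delta)=\lambda'(\delta')=1$. Then $O$ and $O'$ are Morita equivalent if and only if there is an isometric isomorphism $w:K\to K'$ of root lattices with*
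$$w\delta=\delta',\qquad \lambda'\circ w=\lambda,\qquad w\Sigma_\lambda=\Sigma_{\lambda'},\qquad w\Sigma^0_\lambda=\Sigma^0_{\lambda'}.$$

## 2. Standard facts

Filter by $\deg L=1$ and $\deg\Gamma=0$. Projective modules below are finitely generated.

**(F1)** We have $\operatorname{gr}B=A:=S\rtimes\Gamma$ and $\operatorname{gr}O=S^\Gamma$. The algebra $B$ is prime, Noetherian, Auslander regular of global dimension at most 2, and Cohen–Macaulay [CBH, §1]. Thus, for finitely generated $M\ne0$, the least $k$ with $\operatorname{Ext}^k(M,B)\ne0$ is $2-\operatorname{GKdim}M$. We use two standard consequences.

- If $E$ is finite-dimensional and $P$ is projective, then $\operatorname{Hom}(E,P)=\operatorname{Ext}^1(E,P)=0$.
- If $M$ is a submodule of a projective module, then $M^{**}$ is projective and $M^{**}/M$ is finite-dimensional.

Since $\Gamma$ acts freely off the origin, $A/AeA$ is finite-dimensional. Hence so is $B/BeB$.

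**(F2)** By Quillen's theorem [Q, §6], the functor $U\mapsto P_U=B\otimes_\Gamma U$ identifies $K$ with $K_0(B)$. The same theorem applies to $A$ and $B\otimes B^{\rm op}$. Classes can be computed from associated graded modules. For projective $P$ and finite-dimensional $E$, we have $\dim\operatorname{Hom}_B(P,E)=\langle[P],E\rangle$, where $E$ is regarded as a $\Gamma$-module.

**(F3)** Regular data are the simple modules of a framed deformed preprojective algebra. So, if nonempty, $\mathfrak M^{\rm reg}(V,W)$ is smooth and irreducible of dimension $2n(V,W)$. It is open in the affine quotient of the variety of all data by $GL_\Gamma(V)$. See [CB], in particular Theorem 1.2.

## 3. Proof of Theorem A

A *normalization* of a $B$-module $M$ is a nonnegative module filtration together with a graded $A$-embedding $\operatorname{gr}M\subset S\otimes W$ of finite codimension, where $\dim W=1$.

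**Lemma 1.** *A module has a normalization if and only if it lies in $\mathcal R$. The filtration is unique, and the embedding is unique up to an isomorphism of its target.*

*Proof.* If $0\neq M\subset Be$, then $\operatorname{gr}M$ is a nonzero homogeneous $\Gamma$-stable ideal of $S$. The greatest common divisor $f$ of its elements is homogeneous and semi-invariant, and $\operatorname{gr}M$ has finite codimension in $Sf$. Shift the filtration by $\deg f$ and take $W=\mathbb Cf$.

Conversely, a normalized module has GK dimension 2, and its proper quotients have GK dimension at most 1. By (F1) it has a nonzero map to $B$. By primeness it then has a nonzero map to $Be$. The image has GK dimension 2, so this map is injective.

Let $d,d'$ be the degree functions of two normalizations. Both filtrations are good, so $k=\max(d'-d)$ exists. The identity induces a nonzero map $\operatorname{gr}M\to\operatorname{gr}'M$ of degree $k$. Both modules are torsion-free of rank one over $S$, so the map is injective. Hence $d'=d+k$ and the map is bijective. Taking double duals over $S$ gives an isomorphism $S\otimes W\cong S\otimes W'$ of degree $k$. Therefore $k=0$. ∎

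An *envelope* of $M$ is a nonnegatively filtered $R$-module $N\supset M$ such that
$$\operatorname{gr}N\cong S\otimes W,\qquad \dim N/M<\infty,\qquad rN\subset N_0=W,$$
with $\dim W=1$. It induces a normalization of $M$.

**Proposition 2.** *Every $M\in\mathcal R$ has an envelope. It is unique up to a filtered isomorphism that is the identity on $M$.*

*Proof.* Let $N=S\otimes W$, filtered by degree. By complete reducibility, identify $M$ with $\operatorname{gr}M\subset N$ as a filtered $\Gamma$-module. Call an $R$-module structure $(X,Y)$ on $N$ *admissible* if it extends the given actions of $\Gamma$ on $N$ and of $R$ on $M$, and if $X-x$ and $Y-y$ preserve every $N_l$. Here $x,y$ denote multiplication.

Admissible structures exist: use multiplication on a graded $\Gamma$-stable complement of $M$. By Lemma 1 and complete reducibility, every envelope is isomorphic to an admissible structure.

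*Existence.* For an admissible structure, the operator $\rho=[X,Y]-\tau$ is $\Gamma$-linear and kills $M$, so it has finite rank. Also $\rho N_l\subset N_{l+1}$. Suppose $\rho N\subset N_k$ with $k\ge1$. Let $\rho_k:N\to S_k\otimes W$ be the top component of $\rho$. It kills $M+N_{k-2}$. Put
$$\alpha=k^{-1}\partial_y\circ\rho_k,\qquad\beta=-k^{-1}\partial_x\circ\rho_k.$$
These maps kill $M$ and preserve every $N_l$. They define the $\Gamma$-map $L\otimes N\to N$ given by $z\otimes v\mapsto k^{-1}\{z,\rho_kv\}$, where $\{\,,\}$ is the Jacobian bracket. Thus $(X+\alpha,Y+\beta)$ is admissible.

Modulo maps into $N_{k-1}$, the new $\rho$ equals $\rho_k+x\beta-y\alpha$. This is zero by Euler's identity. Iterating gives $\rho N\subset N_0$.

*Uniqueness.* Let $(X,Y)$ and $(X',Y')$ be admissible, with $\rho$ and $\rho'$ taking values in $N_0$. The maps $\alpha=X'-X$ and $\beta=Y'-Y$ kill $M$, so they take values in some $N_k$ with $k\geq0$. Their top components $\alpha_k,\beta_k$ kill $M+N_{k-1}$.

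The component of $\rho'-\rho$ in degree $k+1$ gives $x\beta_k=y\alpha_k$. Hence $\alpha_k=xh$ and $\beta_k=yh$ for a unique map $h:N\to S_{k-1}\otimes W$, which is zero if $k=0$. This map is $\Gamma$-linear and kills $M+N_{k-1}$. In particular, $h^2=0$.

Conjugate $(X',Y')$ by $1+h$. The result is admissible, its $\rho$ still takes values in $N_0$, and it agrees with $(X,Y)$ modulo maps into $N_{k-1}$. Iterating makes the two structures equal. ∎

An envelope gives a stable datum: take $V=N/M$, let $i$ be the projection, and let $j$ be induced by $r$.

**Lemma 3.** *For every stable datum $p$, the module $N(p)$ is an envelope of $M(p)$ with datum $p$. Every envelope with datum $p$ is isomorphic to it.*

*Proof.* Let $H\subset F=T\otimes W$ be the space of symmetric tensors. Then $F=H\oplus T\omega F$, and induction on degree gives $T\omega F=T\omega H$. The map $T\otimes H\to T\omega H$ given by $t\otimes u\mapsto t\omega u$ is bijective, by the identity of Hilbert series
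$$\frac1{(1-z)^2}\Big(1+\frac{z^2}{1-2z}\Big)=\frac1{1-2z}.$$
Let $J$ be the span of the elements $t(ru-j\pi u)$ with $t\in T$ and $u\in H$. It is an $R$-submodule, and the bijection gives $\operatorname{gr}J=T\omega F$. So $F=H\oplus J$ and $\operatorname{gr}(F/J)=S\otimes W$.

By (1), $\pi J=0$. Thus $rf-j\pi f\in J$ for $f\in J$ as well as for $f\in H$. Hence $N(p)=F/J$, which proves the first claim.

For any envelope $N$ with datum $p$, the natural map $F\to N$ kills $J$. The resulting map $N(p)\to N$ is an isomorphism on associated graded modules. ∎

*Proof of A(1).* The three preceding results give bijectivity. Formula (2) uses only $R$, $\Gamma$ and $r$, so it commutes with twisting by $G$. Finally, $(S\otimes W)/\operatorname{gr}M(p)$ is isomorphic to $V$ as a $\Gamma$-module. Its Koszul resolution has class $(2-L)V$, which gives the class formula. ∎

For $M=M(p)$, let $\widehat M\subset N(p)$ be the preimage of $V^\circ$. This is the largest submodule of the envelope killed by $r$.

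*Proof of A(2).* The inclusion $M\subset Be$ extends to a map $M^{**}\to Be$. Its kernel is finite-dimensional, hence zero. So $M^{**}\in\mathcal R$, and an envelope of $M^{**}$ is an envelope of $M$. By uniqueness, $M\subset M^{**}\subset\widehat M$.

The last inclusion has finite codimension, so it splits by (F1). An envelope has no nonzero finite-dimensional submodule. Thus $\widehat M=M^{**}$ and $M^{**}/M\cong V^\circ$. This vanishes exactly when $M$ is projective. ∎

*Proof of A(3).* For $M\in\mathcal R$, the module $eM$ is a left ideal. It is nonzero because $B/BeB$ is finite-dimensional. Put $M^-=BeM$, and let $M^+$ be the largest submodule of $\widehat M$ with $eM^+=eM$.

The inclusions $M^-\subset M\subset M^+$ have finite codimension, so the three modules share an envelope. Hence $(M^-)^+=(M^+)^+=M^+$. By definition, $p\in\mathfrak M^e$ if and only if $M(p)=M(p)^+$.

A nonzero left ideal $I$ equals $e(BI)^+$, which proves surjectivity. The module $M^-$ is the quotient of $Be\otimes_OeM$ by its largest submodule killed by $e$. So $eM$ determines $M^-$, and hence $M^+$, up to isomorphism. This proves injectivity. Equivariance holds because $G$ fixes $e$. ∎

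**Lemma 4.** *The functor $P\mapsto eP$ is an equivalence from projective $B$-modules to finitely generated reflexive $O$-modules. The latter are exactly the kernels of maps between projective $O$-modules. Moreover, $eP$ is projective if and only if $\operatorname{Hom}(P,E)=0$ for every simple $E$ with $eE=0$.*

*Proof.* The kernel and cokernel of $Be\otimes_OeP\to P$ are finitely generated and killed by $e$, so they are finite-dimensional. By (F1),
$$\operatorname{Hom}_B(P,P')=\operatorname{Hom}_O(eP,eP')$$
for projective $P,P'$. Taking $P'=Be$ gives $(eP)^*=P^*e$. The same argument for right modules then shows that $eP$ is reflexive.

Every finitely generated reflexive module is the kernel of a map between projective $O$-modules. Any such map comes from a map between summands of powers of $Be$. The kernel $P$ of the latter is projective, since the global dimension is at most 2. The original kernel is $eP$.

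Finally, $eP$ is projective exactly when $P$ is a summand of a power of $Be$. This means that $P/BeP=0$, which is the stated condition. ∎

*Proof of A(4).* A reflexive ideal has the form $eP$. Its inclusion in $O$ comes from a map $P\to Be$ whose kernel is killed by $e$, hence is zero. So $P\in\mathcal R$, and the first assertion follows from A(2), A(3) and Lemma 4. For regular $p$ we have $\dim\operatorname{Hom}(M(p),E)=\langle W,E\rangle-(V,E)$, which gives the second. ∎

## 4. Proof of Theorem B

Write $\Gamma=\{g_\zeta:\zeta\in\mu_m\}$, where $g_\zeta$ scales $x$ by $\zeta$ and $y$ by $\zeta^{-1}$. Assume $c\ne0$.

Call a function $\phi$ *equivariant* if $\phi(\zeta z)=\zeta^{-1}\phi(z)$. If $\phi$ is equivariant and holomorphic near the spectrum of $X$, then $\phi(X)=q(X)$ for an equivariant polynomial $q$, by Hermite interpolation and averaging. One $q$ can serve finitely many data at once. So the moves $Y\mapsto Y+\phi(X)$ and $X\mapsto X+\phi(Y)$ stay within a $G_0$-orbit, also for tuples of data.

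As in [BW], the key step is to make the nonzero eigenvalues of $X$ simple. We do this by reducing to the generalized eigenspaces of $X$.

### 4.1. The nilpotent case

By [LP], the invariant functions of $(X,Y,i,j)$ are generated by $\operatorname{tr}(gw)$ and $jwi$, where $g\in\Gamma$ and $w$ is a word in $X,Y$. A reduction similar to the next lemma appears in [CEET] for generic $\tau$.

**Lemma 5.** *The invariant functions on the variety of data are generated by $\operatorname{tr}(X^k(XY)^b)$ and $\operatorname{tr}(Y^k(XY)^b)$, where $k,b\ge0$ and $m\mid k$.*

*Proof.* Let $\mathcal A_d$ be generated by the functions $\operatorname{tr}(gw)$ and $jwi$ with $w$ of length at most $d$. Then $\mathcal A_0=\mathbb C$, since $ji=-\operatorname{tr}\tau$. Let $w$ have length $d\geq1$, and work modulo the subspace $\mathcal A_{d-1}$.

By (1), neither function changes when the letters of $w$ are permuted. Moving the first letter of $w$ around the trace gives $\operatorname{tr}(g_\zeta w)\equiv\zeta^{\pm1}\operatorname{tr}(g_\zeta w)$. So $\operatorname{tr}(gw)\equiv0$ for $g\ne1$.

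For $Z=sX+tY$ we have $\operatorname{tr}(Z^d[X,Y])=0$, and therefore $jZ^di=-\operatorname{tr}(\tau Z^d)$. Comparing coefficients gives $jwi\equiv-c\operatorname{tr}w$. Finally, $\operatorname{tr}w=0$ unless the numbers of $X$'s and $Y$'s agree modulo $m$. Induction on $d$ finishes the proof. ∎

**Lemma 6.** *Let $p\in\mathfrak M^{\rm reg}(V,W)$. If $X$ is nilpotent throughout $G_0p$, then $n(V,W)=0$.*

*Proof.* We first show that the set $\mathcal N$ of regular points with $X$ and $Y$ both nilpotent is finite. Filter the invariant ring of this locus by degree. It suffices to show that all invariants of positive degree vanish on solutions of the leading equations
$$[X,Y]=ij,\qquad X^{\dim V}=Y^{\dim V}=0.$$
Matrices whose commutator has rank at most one are simultaneously triangularizable [EG, Lemma 12.7]. So every nonempty word $w$ is nilpotent, and hence so is $gw$. Also $jwi=\operatorname{tr}(w[X,Y])=0$ for every $w$. This proves finiteness.

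On $G_0p$, the matrix $X+tY^{m-1}$ is nilpotent for all $t$, so $Y$ is nilpotent too. Hence $G_0p\subset\mathcal N$. Since $G_0$ is generated by connected groups, it fixes $p$.

The action $(X,Y)\mapsto(tX,t^{-1}Y)$ of $\mathbb C^*$ preserves $\mathcal N$, and all its fixed points lie in $\mathcal N$. So $p$ is an isolated fixed point on a smooth variety, and its cotangent space has no zero weight. Therefore $\operatorname{tr}\big((XY)^{b+1}\big)$ has zero differential at $p$.

Since $G_0$ fixes $p$, the same holds for
$$\operatorname{tr}\big((XY+tX^k)^{b+1}\big)\quad\text{and}\quad\operatorname{tr}\big((XY+tY^k)^{b+1}\big)$$
whenever $k>0$ and $m\mid k$. Taking coefficients of $t$, we see that all the generators in Lemma 5 have zero differential at $p$. So the cotangent space is zero. ∎

### 4.2. Acting on one block

Let $p$ be regular, and put $\Theta=\operatorname{spec}X\cup\{0\}$. Write $V=\bigoplus_{a\in\Theta}V_a$ for the decomposition into generalized eigenspaces, with projections $E_a$. The *block* $p_a$ is the quadruple
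$$(X_a,Y_a,i_a,j_a)=(XE_a,\ E_aYE_a,\ E_ai,\ jE_a)$$
on $V_a$. The group $\Gamma$ freely permutes the $V_a$ with $a\neq0$. Hence
$$[X_a,Y_a]-c=i_aj_a\qquad(a\ne0).\tag{3}$$

The block $p_0$ is a datum, and it is regular. Indeed, let $U\subset\ker j_0$ be a submodule of $p_0$. By (1), for $a\ne0$ the map $E_aY:U\to V_a$ intertwines $X$. The spectra are disjoint, so this map is zero. Thus $U\subset V^\circ=0$.

Dually, let $U\supset i_0W$ be a submodule of $p_0$. The maps $V_a\to V_0/U$ induced by $Y$, for $a\neq0$, intertwine $X$ and so vanish. Then $U\oplus\bigoplus_{a\ne0}V_a$ is a submodule containing $iW$, so $U=V_0$.

Fix disjoint discs $\Omega_a$ of equal radius centred at the points $a\in\Theta$. Call a datum on $V$ with the same $i,j$ *adapted* if its $X$ preserves each $V_a$, with spectrum there in $\Omega_a$. Its blocks are defined using the fixed projections $E_a$. A *block move at $a$* replaces $(X_a,Y_a)$ by
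$$(X_a,\ Y_a+q(X_a))\quad\text{or}\quad(X_a+q(Y_a),\ Y_a).$$
Here $q$ is any polynomial if $a\ne0$, and any equivariant polynomial if $a=0$.

**Lemma 7.** *Suppose a block move at $a$, applied to an adapted datum, keeps $\operatorname{spec}X_a$ inside $\Omega_a$. Then the closure of the datum's $G_0$-orbit contains an adapted datum having the moved block at $a$ and unchanged blocks at all $b\notin\mu_ma$.*

*Proof.* For a move of the first kind, use the equivariant function equal to $q$ on $\Omega_a$ and to $0$ on the $\Omega_b$ with $b\notin\mu_ma$.

For the second kind, put $b^*=1/b$ for $b\neq0$, and $0^*=0$. Let $\phi$ be the equivariant function equal to $b^*$ on each $\Omega_b$. Put $Y(s)=Y+s\phi(X)$. Choose $\eta$ larger than the spectral radius of every $Y_b$. For $|z|=\eta$ we have
$$\big(E_b+s^{-1}(1-E_b)\big)\big(z+sb^*-Y(s)\big)=E_b(z-Y)+(b^*-\phi(X))+s^{-1}(1-E_b)(z-Y).$$
At $s=\infty$ the right side is block triangular with invertible diagonal blocks. So $(z+sb^*-Y(s))^{-1}$ is holomorphic in $1/s$ near zero, with limit $(z-Y_b)^{-1}E_b$. By Cauchy's formula, for large $s$ the disjoint discs $|z-sb^*|<\eta$ contain the whole spectrum of $Y(s)$.

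Let $\psi_s$ be the equivariant function on these discs that equals $q(z-sa^*)$ on the disc indexed by $a$, and $0$ on those indexed by $b\notin\mu_ma$. The functions $z\mapsto\psi_s(sb^*+z)$ do not depend on $s$. So Cauchy's formula shows that
$$X(s)=X+\psi_s(Y(s))$$
is holomorphic in $1/s$. Its limit is block diagonal, with block $X_a+q(Y_a)$ at $a$ and block $X_b$ at each $b\notin\mu_ma$. By hypothesis and equivariance, every block of the limit has spectrum in the corresponding disc $\Omega_b$.

The spectral projection of $X(s)$ for $\Omega_b$ therefore has the form $E_b+s^{-1}E_b'+\cdots$. Idempotency gives $E_b'=E_bE_b'+E_b'E_b$, so all diagonal blocks of $E_b'$ vanish. The points
$$\big(X(s),\ Y(s)-s\phi(X(s))\big)$$
lie in the orbit. They converge to $\big(X(\infty),\,Y-\sum_bb^*E_b'\big)$, which has the required blocks. ∎

Put $n=n(V,W)$. Call a regular point *good* if $X$ has exactly $mn$ nonzero eigenvalues and all of them are simple. Then $V\cong V_0\oplus\mathbb C\Gamma^{\oplus n}$, so $n(V_0,W)=0$.

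**Proposition 8.** *The good points form a Zariski open subset of $\mathfrak M^{\rm reg}(V,W)$ that meets every $G_0$-orbit.*

*Proof.* Let $\nu$ be the number of distinct nonzero eigenvalues of $X$. It is the rank of the matrix $(\operatorname{tr}X^{k+l})_{k,l\ge1}$, so it is Zariski lower semicontinuous. Choose $p$ maximizing $\nu$ on its orbit, and hence on the orbit closure.

Fix $a\in\Theta$ and any sequence of block moves at $a$, with polynomials $tq_1,\dots,tq_l$. The resulting block $X_a(t)$ depends polynomially on $t$. For small $t$, repeated use of Lemma 7 realizes it in the orbit closure. By maximality, $X_a(t)$ is nilpotent if $a=0$, and has just one eigenvalue if $a\ne0$. These conditions are Zariski closed, so they also hold at $t=1$.

For $a=0$, Lemma 6 gives $n(V_0,W)=0$.

For $a\ne0$, equation (3) defines a Calogero–Moser space, because $c\ne0$. The block moves act transitively on it [BW, Theorem 1.3], and it contains pairs whose first matrix has distinct eigenvalues. Hence $\dim V_a=1$.

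Thus $V\cong V_0\oplus\mathbb C\Gamma^{\oplus\nu/m}$. It follows that $\nu=mn$ and that $p$ is good. Consequently $\nu\le mn$ everywhere, and the good locus is the open set where $\nu=mn$. ∎

### 4.3. Orbits of tuples

Let $\mathcal O$ be the orbit of a finite tuple of regular points $p_t$, lying in varieties of dimensions $2n_t$. Since $G_0$ is generated by connected algebraic groups, $\mathcal O$ is irreducible, locally closed and smooth [AFKKZ, §1].

Let $\mathcal O^\circ$ be the dense open subset where every component is good and the total number of distinct nonzero eigenvalues is maximal. Locally on $\mathcal O^\circ$, the nonzero eigenvalues $a$ and the numbers $y_a=\operatorname{tr}(E_aY)$ are holomorphic functions. By maximality, eigenvalues of different components that coincide at a point also coincide nearby.

Fix a point of $\mathcal O^\circ$ and a nonzero eigenvalue $b$ of some component. Let $\chi$ be the equivariant function equal to $1$ near $b$ and to $0$ near all eigenvalues outside $\mu_mb$. Put $l=2m-1\geq3$. Apply, in order,
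$$Y\mapsto Y+s\chi(X),\qquad X\mapsto X+\varepsilon Y^l,\qquad Y\mapsto Y-s\chi(X).$$
As $\varepsilon$ varies, this gives a curve in $\mathcal O$ through our point. At $\varepsilon=0$, a nonzero eigenvalue $a$ of a component has velocity
$$v_a(s)=\operatorname{tr}\big(E_a(Y+s\chi(X))^l\big).$$
The possible velocity vectors form a linear space. So each coefficient of $(v_a(s))_a$, as a polynomial in $s$, is realized by a tangent vector to $\mathcal O$. We need three coefficients.

**(i)** The coefficient of $s^l$ is $1$ for $a=b$, and $0$ for $a\notin\mu_mb$.

**(ii)** For $a=b$, the coefficient of $s^{l-1}$ is $l\,y_b$.

**(iii)** For $a\notin\mu_mb$, the coefficient of $s^{l-2}$ is $\operatorname{tr}(E_aY\chi(X)^{l-2}Y)$. It is zero if $b$ is not an eigenvalue of that component. Otherwise it equals
$$-c^2\sum_{\zeta\in\mu_m}\frac{\zeta^{2-l}}{(a-\zeta b)^2}.\tag{4}$$
To obtain (4), note that (3) gives $jE_ai=-c$. Also, for nonzero eigenvalues $a,b'$ in different $\mu_m$-orbits, (1) gives $(a-b')E_aYE_{b'}=E_aijE_{b'}$.

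**Step 1: disjoint spectra give an open orbit.** Suppose the components have pairwise disjoint nonzero spectra. Choose one eigenvalue $a$ in each $\mu_m$-orbit, giving $\sum n_t$ eigenvalues in total. By (i), their differentials on $\mathcal O$ are independent. The move $Y\mapsto Y+s\chi(X)$ fixes them all and, among the chosen $y_a$, changes only $y_b$, by $s$. Hence $\dim\mathcal O\ge2\sum n_t$, and $\mathcal O$ is open in the product.

For a single point the hypothesis is automatic. Since $\mathfrak M^{\rm reg}(V,W)$ is irreducible, this proves transitivity.

**Step 2: one common eigenvalue forces all.** Suppose that components $p,p'$ share a nonzero eigenvalue $a$. Suppose also that $b$ is a nonzero eigenvalue of $p$ but not of $p'$. By (i), $a/b$ is locally nonconstant on $\mathcal O$. Expression (4) is $b^{-2}$ times a nonzero rational function of $a/b$. After moving slightly, we may therefore assume that it is nonzero. Then (iii) gives a tangent vector that moves $a$ in $p$ but not in $p'$. This is a contradiction.

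So $p$ and $p'$ have the same nonzero spectrum near our point. By irreducibility, their functions $\operatorname{tr}X^k$, for $k\ge1$, agree on all of $\mathcal O$. Write $p\sim p'$ if these traces agree at $\sigma p$ and $\sigma p'$ for every $\sigma\in G_0$. This is a $G_0$-invariant equivalence relation.

**Step 3: within one variety, $p\sim p'$ implies $p=p'$.** We may assume both points are good. They have the same nonzero eigenvalues, and (ii) gives $y_a=y'_a$ for each of them. Their zero blocks are isomorphic, since both lie in $\mathfrak M^{\rm reg}(V_0,W)$, which is a single point by (F3).

Extend this isomorphism to $V$ by matching the nonzero maps $E_ai$ and $E'_ai'$. The extension is $\Gamma$-linear. It matches $X$ and $i$, and it matches $j$ because $jE_ai=-c$. After this identification, $Y-Y'$ commutes with $X$ by (1), so it is block diagonal. Its diagonal blocks vanish, so $Y=Y'$.

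**Conclusion.** Suppose $p\sim p'$ with $p\in\mathfrak N_s$ and $p'\in\mathfrak N_t$. By transitivity and Step 3, the orbit of $(p,p')$ projects bijectively onto both varieties. They are smooth, so both projections are isomorphisms by Zariski's main theorem. The hypothesis of Theorem B then forces $s=t$, and Step 3 gives $p=p'$.

Thus no two components of a point of $\prod_t\operatorname{Conf}_k(\mathfrak N_t)$ are equivalent. By Steps 2 and 1, every orbit in this irreducible variety is open. There is therefore only one orbit. ∎

## 5. Proof of Theorem D

Assume $\lambda(\delta)=\lambda'(\delta')=1$. We use two results of [CBH, §§3, 5, 7].

- The finite-dimensional simple $B$-modules correspond bijectively to $\Sigma_\lambda$, through their classes as $\Gamma$-modules.
- The algebra $B$ is Morita equivalent to a deformed preprojective algebra depending only on the McKay graph and $\lambda$. If $\alpha$ is a simple root with $\lambda(\alpha)\ne0$, there is a Morita equivalence from parameter $\lambda$ to $\lambda\circ s_\alpha$, acting as $s_\alpha$ on classes of finite-dimensional modules.

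The use of Hattori–Stallings traces in the next lemma goes back to Hodges [H]; see also [Ti]. The additional ingredient is the class of the diagonal bimodule.

**Lemma 9.** *Let a Morita equivalence $\mathcal F$ from $B$ to $B'$ induce $u:K\to K'$ on $K_0$. Let $w$ be the inverse transpose of $u$ with respect to $\langle\,,\rangle$. Then $w$ preserves $(\,,)$, $w\delta=\delta'$, and $\lambda'\circ w=\lambda$. For finite-dimensional $E$, it sends the $\Gamma$-module class of $E$ to the $\Gamma'$-module class of $\mathcal FE$.*

*Proof.* The last assertion follows from (F2).

Identify $K_0(B\otimes B^{\rm op})$ with $K\otimes K$ using the basis $P_U\otimes P_{U'}^*$, with $U,U'$ irreducible. The Koszul bimodule resolution
$$0\to B\otimes_\Gamma B\to B\otimes_\Gamma(L\otimes B)\to B\otimes_\Gamma B\to B\to0$$
gives
$$[B]=\sum_{U,U'}(U,U')\,U\otimes U'.$$
The equivalence induced on bimodules sends $B$ to $B'$, and $P\otimes Q^*$ to $\mathcal FP\otimes(\mathcal FQ)^*$. So $u\otimes u$ carries this tensor to its counterpart for $B'$. This says that $w$ is an isometry.

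In particular, $w\delta=\pm\delta'$. The sign is positive, because $\langle[P],\delta\rangle=\operatorname{rank}_S\operatorname{gr}P>0$ for every nonzero projective $P$.

We next show that $\mathbb C\Gamma$ spans $B/[B,B]$. Let a trace $t$ vanish on $B_{d-1}$, where $d\geq1$. For $z\in L$, $g\in\Gamma$ and $f\in T$ of degree $d-1$, the equation $t([z,fg])=0$ gives $t((z-g(z))fg)=0$. For $g\ne1$, the operator $1-g$ is invertible on $L$. So $t$ kills all terms of degree $d$ involving such a $g$. Since $z^d\omega$ is a commutator, we also have $0=t(z^d\tau)=c\,t(z^d)$. Thus $t$ vanishes on $B_d$, and the claim follows by induction.

By Konstein and Tyutin [KT], for every $\tau$ with $c\neq0$, the space of traces on $B$ has dimension equal to the number of nonidentity conjugacy classes of $\Gamma$. So the Hattori–Stallings map $K\otimes\mathbb C\to B/[B,B]$ has a one-dimensional kernel. This kernel is spanned by $\sum_U\lambda(U)U$, whose image is the class of $\tau=[x,y]$.

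The Hattori–Stallings map is Morita invariant, so $\lambda'\circ w$ is proportional to $\lambda$. Evaluating at $\delta$ gives equality. ∎

*Necessity in Theorem D.* A Morita equivalence from $O$ to $O'$ preserves kernels of maps between projectives. By Lemma 4, it lifts to a Morita equivalence from $B$ to $B'$. The lift matches summands of powers of $Be$ with summands of powers of $B'e'$. It therefore matches the finite-dimensional simple modules, and among them those killed by $e$ with those killed by $e'$. Lemma 9 supplies $w$.

*Sufficiency.* The affine Weyl group is transitive on alcoves, and $w\delta=\delta'$. So we can write $w=\gamma s_{\alpha_l}\cdots s_{\alpha_1}$, where $\gamma$ is a diagram isomorphism and the word is reduced.

The roots $s_{\alpha_1}\cdots s_{\alpha_{k-1}}\alpha_k$ are the positive roots made negative by $w$. Since $w\Sigma_\lambda=\Sigma_{\lambda'}$, none of them is killed by $\lambda$. Hence all the successive reflection equivalences exist. Together with $\gamma$, they give a Morita equivalence from $B$ to $B'$ that acts as $w$ on classes of finite-dimensional modules.

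Since $w\Sigma^0_\lambda=\Sigma^0_{\lambda'}$, this equivalence matches the simple modules killed by $e$ with those killed by $e'$. By Lemma 4, it restricts to an equivalence between projective $O$-modules and projective $O'$-modules. ∎

## 6. Proof of Theorem C

Let $p$ be regular, and put $P=M(p)$ and $D=\operatorname{End}_BP$. The natural filtration on $D$ is
$$D_k=\{f:fP_l\subset P_{l+k}\text{ for all }l\}.$$
With $I=\operatorname{gr}P$, we have $\operatorname{gr}D\subset\operatorname{End}_AI=S^\Gamma$. The next formula extends one known for the Weyl algebra, where the codimension is the Letzter–Makar-Limanov invariant.

**Proposition 10.** *For any $\Gamma$ and $\tau$, we have $\dim(S^\Gamma/\operatorname{gr}D)=2n(V,W)$.*

*Proof.* Put $\bar V=(S\otimes W)/I$. Since $\operatorname{Hom}_A(I,I)=\operatorname{Hom}_A(I,S\otimes W)$ and $I$ has projective dimension at most one, there is an exact sequence
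$$0\to\operatorname{Hom}(I,\bar V)\to\operatorname{Ext}^1(I,I)\to\operatorname{Ext}^1(I,S\otimes W)\to\operatorname{Ext}^1(I,\bar V)\to0.$$
The third term is $\operatorname{Ext}^2(\bar V,S\otimes W)$, which has dimension $\langle W,V\rangle$ by local duality. By the class formula in A(1), the dimension of the first term minus that of the fourth is $\langle W,V\rangle-(V,V)$. So $\dim\operatorname{Ext}^1_A(I,I)=2n$.

Lift a graded projective resolution of $I$ of length at most one to a filtered resolution of $P$, and apply $\operatorname{Hom}_B(-,P)$. This gives a filtered map $\partial:C^0\to C^1$ with kernel $D$. It is surjective because $P$ is projective. The map $\operatorname{gr}\partial$ has kernel $S^\Gamma$ and cokernel $\operatorname{Ext}^1_A(I,I)$.

The finite-dimensional spaces $C^1_k/\partial C^0_k$ have direct limit zero, and their transition maps are surjective for large $k$. Hence they vanish for large $k$. For such $k$,
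$$\dim D_k=\dim C^0_k-\dim C^1_k=\dim S^\Gamma_{\le k}-2n.\qquad∎$$

Now assume $c\ne0$. Commutators in $O$ lower degree by 2 and induce a nonzero multiple of the Jacobian bracket on $S^\Gamma$ [EG, §2]. This extends to the division ring of fractions of $O$, by the formula $[a^{-1},b]=-a^{-1}[a,b]a^{-1}$. An element of $D$ acts on the ideal $eP$ as right multiplication by a fraction with the same degree and symbol. So the same commutator rule holds in $D$.

**Isomorphisms are filtered.** Let $\Gamma,\Gamma'$ be noncyclic. Identify $D$ with $D'$ by a given isomorphism, and call the two degree functions $d$ and $d'$.

By Proposition 10, $\operatorname{gr}D$ is finitely generated. Choose lifts $f_1,\dots,f_s$ of homogeneous generators of positive degree. Let $\kappa=\max_t d'(f_t)/d(f_t)$, attained at a generator $f$. Every $h\in D$ is a linear combination of monomials in the $f_t$ of $d$-degree at most $d(h)$. Hence $d'\le\kappa d$.

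Suppose $\kappa>1$. For every nonzero $h$ and all large $k$,
$$d'\big((\operatorname{ad}f)^kh\big)\le\kappa d(h)+k\big(d'(f)-2\kappa\big)<d'(h)+k\big(d'(f)-2\big).$$
Let $\bar f$ be the $d'$-symbol of $f$. The inequality shows that the derivation $\{\bar f,-\}$ is locally nilpotent on $\operatorname{gr}D'$.

The domain $S$ is integral over $\operatorname{gr}D'$. In characteristic zero, local nilpotence passes to such an integral extension [Va], so the derivation is locally nilpotent on $S$. Its kernel is therefore factorially closed, and contains every linear factor of $\bar f$. The derivation is nonzero, so these factors are all proportional. Then $\Gamma'$ preserves a line and is cyclic, a contradiction.

Thus $d'\le d$, and by symmetry $d'=d$. Proposition 10 now gives
$$\dim S^\Gamma_{\le k}-2n=\dim S^{\Gamma'}_{\le k}-2n'\qquad(k\gg0).$$
The graded algebras $S^\Gamma$ and $S^{\Gamma'}$ are the normalizations of $\operatorname{gr}D\cong\operatorname{gr}D'$, so they are isomorphic. Hence $n=n'$. Taking $P=Be$, for which $D=O^{\rm op}$, gives the assertion about isomorphisms $O\cong O'$.

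**The automorphism group is finite.** Every automorphism of $O$ is filtered, so $\operatorname{Aut}(O)$ is a linear algebraic group. If it were infinite, $O$ would have a nonzero derivation preserving the filtration. Its leading term would be a nonzero homogeneous Poisson derivation of $S^\Gamma$ of degree at most 0.

Since $\Gamma$ acts freely off the origin, that derivation lifts to an invariant symplectic polynomial vector field on the plane. Its Hamiltonian is a nonzero invariant of degree 1 or 2. A finite subgroup of $SL_2$ with such an invariant is cyclic, a contradiction.

**The Picard group is finite.** Only finitely many isometries $w$ of $K$ fix both $\delta$ and $\lambda$. Indeed, $K/\mathbb Z\delta$ is positive definite, so it has finitely many isometries. If $w$ acts trivially on it, then $w\alpha-\alpha\in\mathbb Z\delta\cap\ker\lambda=0$ for all $\alpha$.

Let $\mathcal F$ be an autoequivalence of $O$-modules, and lift it to $B$ as in Section 5. Let $P$ be the image of $Be$. By Lemma 9, the class $[P]$ lies in a finite set independent of $\mathcal F$.

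The module $eP=\mathcal F(O)$ is uniform and projective, so it is isomorphic to a left ideal. Hence $P=M(p)$ for a regular datum $p$. Since $\operatorname{End}P\cong\operatorname{End}(Be)$, the first part gives $n(V,W)=0$.

For each of the finitely many $W$, the class $W+(L-2)V$ determines $V$ modulo $\mathbb Z\delta$. The condition $n=0$ then determines $V$, and $\mathfrak M^{\rm reg}(V,W)$ is a single point. Thus the isomorphism class of $O$ has a finite orbit under $\operatorname{Pic}(O)$. Its stabilizer is the image of the finite group $\operatorname{Aut}(O)$. So $\operatorname{Pic}(O)$ is finite. ∎
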